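# Limits and C*-algebras of arbitrary real rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the real rank of a surjective C*-inverse limit of a sequence of C*-algebras is the supremum of the real ranks of its terms. Brown and Pedersen proved this for real rank zero and left the higher ranks open. We also prove the uniform approximation property that they asked about, with the best possible constant. The formula for inverse limits fails for systems indexed by $\omega_1$, but holds for arbitrary direct products, and we compute the real rank of every reduced product. As applications, each finite value of the real rank is axiomatizable and is stable under small Kadison–Kastler perturbations.

## 1. INTRODUCTION

A map from a compact space of dimension at most $n$ into $\mathbb R^{n+1}$ can be moved off the origin by an arbitrarily small perturbation. A radial push then moves it off a whole ball, at a cost equal to the radius. The cost does not depend on the space, and this uniformity is what allows dimension to be controlled in Stone–Čech compactifications.

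The first of these two steps is the model for Rieffel's stable rank [**12**] and for the real rank of Brown and Pedersen [**2**]. For stable rank the second step is supplied by the polar decomposition of a left invertible column. For real rank the entries of the column must remain self-adjoint, and the polar decomposition respects this in general only for columns of length one. Accordingly, Brown and Pedersen proved in [**3**, Theorem 3.9] that surjective inverse limits of sequences preserve every bound on the stable rank, but for real rank they obtained only the value zero. In [**3**, 3.11(iv)] they isolated the missing statement:

> If $A$ is unital and $\operatorname{RR}(A)\le n$, is there for each $\varepsilon>0$ a $\delta>0$ such that every self-adjoint $(n+1)$-tuple lies within $\varepsilon$ of a self-adjoint tuple $(y_k)$ with $\sum y_k^2\ge\delta$?

They noted that for stable rank any $\delta<\varepsilon^2$ will do.

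The same difficulty has been met elsewhere. Chigogidze and Valov [**5**] asked whether real rank at most $n$ passes to direct products. They introduced the *bounded rank*, which has the uniformity built in, and showed that it equals the real rank in the commutative and real rank zero cases. Christensen, Sinclair, Smith and White [**6**, Theorem 6.3 and Question 7.3] proved that real rank zero passes to nearby C*-algebras and asked about the higher ranks. In [**9**] real rank zero, non-zero real rank, and real rank at most $n$ for commutative algebras are shown to be axiomatizable. Farah and Rørdam [**10**] settled axiomatizability and perturbation for all finite values of the stable rank. To our knowledge the questions about higher real rank have remained open.

Section 2 contains two ways of making the radial push. The first commutes with morphisms. The second is optimal, and shows that the statement displayed above holds for all algebras of real rank at most $n$ precisely when $\delta<\varepsilon^2$ (Theorem 2.6).

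In Section 3 we prove the main result, Theorem 3.3:
$$\operatorname{RR}(\varprojlim A_j)=\sup_j\operatorname{RR}(A_j)$$
for every sequence of C*-algebras with surjective connecting maps. We also treat products and multiplier algebras, and show that countability cannot be dispensed with.

Section 4 provides the uniform estimate in the opposite direction. If the real rank exceeds $n$, this is witnessed by a tuple of contractions at a definite distance from the unimodular tuples. The real rank of all reduced products follows. Section 5 contains the applications and some questions.

## 2. UNIMODULAR TUPLES WITH A LOWER BOUND

**2.1. Notation.** (i) Let $A$ be a unital C*-algebra. A *tuple* is an element $x=(x_1,\dots,x_d)$ of $A_{sa}^d$. We put
$$\|x\|=\max_k\|x_k\|,\qquad |x|=\Big(\sum x_k^2\Big)^{1/2},\qquad m(x)=\min\operatorname{sp}(|x|).$$
The tuple is *unimodular* if $m(x)>0$, and $\alpha(x)$ denotes the distance from $x$ to the set of unimodular $d$-tuples. Thus $\operatorname{RR}(A)<d$ means that $\alpha$ vanishes on $A_{sa}^d$.

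For arbitrary $A$, unital or not, $\operatorname{RR}(A)=\operatorname{RR}(A^+)$, where $A^+$ is obtained by adjoining a new unit. Real rank does not increase on passing to quotients, nor on passing to closed ideals [**8**, Theorem 1.4]. Also $\operatorname{RR}(C(X))=\dim X$ for compact Hausdorff $X$ [**2**].

(ii) Given a unital representation of $A$ on $H$, we regard $x$ as a column operator from $H$ to $H^d$. Then
$$m(x)\|\xi\|\le\|x\xi\|=\big\||x|\xi\big\|\le\sqrt d\,\|x\|\,\|\xi\|,$$
and $m(x)=\inf_{\|\xi\|=1}\|x\xi\|$ if the representation is faithful. In particular
$$|m(x)-m(y)|\le\sqrt d\,\|x-y\|.\tag{1}$$
Since $x_k^2\le|x|^2$, we have $\pm x_k\le|x|$ and $\|x_ka\|\le\||x|a\|$ for $a\in A$. For self-adjoint $c$ we write $cxc$ for the tuple $(cx_kc)$.

**2.2. Lemma.** *Let $r>0$. To each unimodular tuple $x$ in each unital C\*-algebra one can assign a tuple $S_r(x)$, of the same length and in the same algebra, so that:*

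(i) $m(S_r(x))\ge r$.

(ii) $\|S_r(x)-x\|\le3r$.

(iii) *$\varphi(S_r(x))=S_r(\varphi(x))$ for every unital morphism $\varphi$.*

*Proof.* For $s>0$ let $f_s(t)$ equal $2$ on $[0,s/2]$, $s/t$ on $[s/2,s]$, and $1$ on $[s,\infty[$. For any tuple $x$ define
$$T_s(x)=cxc,\qquad c=f_s(|x|).$$
Then $1\le c\le2$. Since $0\le t(f_s(t)-1)\le s/2$ for all $t\ge0$, we have $\|x_k(c-1)\|\le s/2$. From $cx_kc-x_k=(c-1)x_kc+x_k(c-1)$ we obtain
$$\|T_s(x)-x\|\le\tfrac32s.\tag{2}$$
Moreover, since $c^2\ge1$,
$$|T_s(x)|^2=\sum cx_kc^2x_kc\ge c|x|^2c.$$
As $tf_s(t)\ge s$ for $t\ge s/2$, this gives
$$m(x)\ge s/2\ \Longrightarrow\ m(T_s(x))\ge s.\tag{3}$$
Finally, $T_s(x)=x$ if $m(x)\ge s$.

If $x$ is unimodular, choose $N\ge0$ with $m(x)\ge2^{-N-1}r$ and put
$$S_r(x)=T_r\circ T_{r/2}\circ\dots\circ T_{2^{-N}r}(x).$$
Increasing $N$ only inserts maps that fix $x$, so the result is independent of $N$. Now (i) follows from (3), and (ii) follows by summing (2). Each $T_s$ commutes with unital morphisms, and an $N$ that works for $x$ also works for $\varphi(x)$. This proves (iii). $\square$

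Lemma 2.2 is all that is needed in Section 3. For the best constant we use the next lemma. It is an approximate C*-algebraic version of Krein's theorem [**11**] that a Hermitian contraction defined on a subspace has a self-adjoint contractive extension.

**2.3. Lemma.** *Let $z$ be self-adjoint and $q$ positive and invertible in a unital C\*-algebra, and assume that $z^2\le1+q$. Then there is a self-adjoint element $p$ with $\|p\|\le1$ and $(z-p)^2\le4q$.*

*Proof.* Put $w=1+z+q$. Then
$$2w=(1+z)^2+q+(1+q-z^2)\ge(1+z)^2+q.$$
Hence $w$ is positive and invertible, and the elements $a=w^{-1/2}(1+z)$ and $b=w^{-1/2}q^{1/2}$ satisfy $aa^*\le2$ and $bb^*\le2$. Thus $p=a^*a-1$ is a self-adjoint contraction. Also
$$z-p=(1+z)w^{-1}\big(w-(1+z)\big)=a^*bq^{1/2},$$
so that $(z-p)^2=q^{1/2}b^*aa^*bq^{1/2}\le4q$. $\square$

**2.4. Lemma.** *Let $x$ be a $d$-tuple with $m(x)\ge\eta>0$, and let $0<t<1/(6d)$. Then there is a tuple $y$ with*
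$$\|y-x\|\le t\eta,\qquad m(y)\ge(1+t-6dt^2)\eta.$$

*Proof.* By scaling we may assume that $\eta=1$. Put $q=|x|^2-1+t^2$. Then $q\ge t^2$ and $x_k^2\le1+q$ for every $k$. By 2.3 there is a tuple $p$ with $\|p\|\le1$ and $(x_k-p_k)^2\le4q$ for every $k$. Let
$$y=x+tp=(1+t)x-t(x-p).$$

Take a unit vector $\xi$ in a faithful unital representation, and write $\|x\xi\|=1+u$ with $u\ge0$. Then $\langle q\xi,\xi\rangle=u^2+2u+t^2$, whence
$$\|(x-p)\xi\|\le2\sqrt d\,\big(u+\sqrt{2u}+t\big).$$
Since $2t\sqrt d\le\frac12$, we get
$$\begin{aligned}\|y\xi\|&\ge(1+t)(1+u)-2t\sqrt d\,\big(u+\sqrt{2u}+t\big)\\&\ge1+t+\big(\tfrac12u-2t\sqrt{2du}\big)-2\sqrt d\,t^2.\end{aligned}$$
The last bracket equals $(\sqrt{u/2}-2t\sqrt d)^2-4dt^2$. Therefore $\|y\xi\|\ge1+t-6dt^2$. $\square$

**2.5. Theorem.** *Let $A$ be a unital C\*-algebra, let $r>0$, and put $L_r=\{y\in A_{sa}^d\mid m(y)\ge r\}$. Then:*

(i) *If $0<m(x)\le r$, then $\operatorname{dist}(x,L_r)\le r-m(x)$.*

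(ii) *For every $x$ in $A_{sa}^d$ we have $\operatorname{dist}(x,L_r)\le\alpha(x)+r$.*

*Proof.* (i) We may assume that $\eta=m(x)<r$. Take $0<t<1/(6d)$ and put $\lambda=1+t-6dt^2>1$. Let $N$ be the least integer with $\lambda^N\eta\ge r$. Apply 2.4 successively with the lower bounds $\eta,\lambda\eta,\dots,\lambda^{N-1}\eta$. This produces $y$ in $L_r$ with
$$\|y-x\|\le t\eta\,\frac{\lambda^N-1}{\lambda-1}\le\frac{\lambda r-\eta}{1-6dt}.$$
The right side tends to $r-\eta$ as $t\to0$.

(ii) By (i), every unimodular tuple has distance at most $r$ from $L_r$. $\square$

**2.6. Theorem.** *For $n\ge0$ and $\varepsilon,\delta>0$ the following conditions are equivalent:*

(i) $\delta<\varepsilon^2$.

(ii) *For every unital C\*-algebra $A$ with $\operatorname{RR}(A)\le n$ and every $x$ in $A_{sa}^{n+1}$ there is $y$ in $A_{sa}^{n+1}$ with $\|x_k-y_k\|\le\varepsilon$ for all $k$ and $\sum y_k^2\ge\delta$.*

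*Proof.* If (i) holds, apply 2.5(ii) with $r=\sqrt\delta<\varepsilon$.

For the converse it suffices, by scaling, to refute (ii) for $\varepsilon=\delta=1$. Let
$$X=[-2,2]^n\times\{0,\pm1,\pm\tfrac12,\pm\tfrac13,\dots\}.$$
Then $\operatorname{RR}(C(X))=n$. Let $x(t,s)=(t,s)$, and suppose that $y\colon X\to\mathbb R^{n+1}$ is as in (ii). By uniform continuity we can fix $s=1/j$ so that $|y(t,s)-y(t,-s)|<1$ for all $t$. Then the map
$$Y(t,u)=\tfrac{1+u}2\,y(t,s)+\tfrac{1-u}2\,y(t,-s)$$
has no zero on $[-2,2]^n\times[-1,1]$.

Write $Y=(Y',Y'')$ with $Y'\in\mathbb R^n$ and $Y''\in\mathbb R$. On the faces $t_i=\pm2$ the coordinate $Y'_i$ has the sign of $t_i$. If $u=\pm1$ and $Y'(t,u)=0$, then $|Y''|\ge1$ and $uY''\ge s-1>-1$, so that $uY''\ge1$. By compactness there is therefore $M>0$ such that $Y''+Mu|Y'|$ has the sign of $u$ on the faces $u=\pm1$.

The Poincaré–Miranda form of Brouwer's theorem now gives a zero of $(Y',\,Y''+Mu|Y'|)$. This is a zero of $Y$, a contradiction. $\square$

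## 3. REAL RANK OF INVERSE LIMITS

**3.1. Inverse Limits.** As in [**3**, 3.1], the *C\*-inverse limit* $\varprojlim A_i$ of an inverse system of C*-algebras is the C*-algebra of bounded coherent families in $\prod A_i$. We denote the coordinate maps by $\pi_i$.

The limit is called *surjective* if the connecting maps are surjective. For a sequence this implies that each $\pi_i$ is surjective, since elements can be lifted successively without increasing the norm. Note also that $(\varprojlim A_i)^+=\varprojlim A_i^+$, because the scalar part of a coherent family is constant.

**3.2. Proposition.** *Let $A=\varprojlim A_i$ for an arbitrary inverse system of unital C\*-algebras and unital morphisms. If $z\in A_{sa}^d$ and $\pi_i(z)$ is unimodular for every $i$, then $z$ is a norm limit of unimodular tuples in $A$.*

*Proof.* Given $r>0$, put $y^{(i)}=S_r(\pi_i(z))$. This family is coherent by 2.2(iii) and bounded by 2.2(ii). Hence it defines a tuple $y$ in $A$, and $\|y-z\|\le3r$. By 2.2(i) we have $|y|\ge r$ in every coordinate, so $m(y)\ge r$. $\square$

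**3.3. Theorem.** *If $A=\varprojlim A_j$ is the surjective C\*-inverse limit of a sequence of C\*-algebras, then*
$$\operatorname{RR}(A)=\sup_j\operatorname{RR}(A_j).$$

*Proof.* Each $A_j$ is a quotient of $A$, which gives one inequality. For the other we may assume that all algebras and maps are unital and that $\operatorname{RR}(A_j)<d$ for all $j$.

The unimodular tuples form a dense open subset of $(A_j)_{sa}^d$. The map $A_{sa}^d\to(A_j)_{sa}^d$ induced by $\pi_j$ is a continuous open surjection. Hence
$$U_j=\{z\in A_{sa}^d\mid\pi_j(z)\text{ is unimodular}\}$$
is open and dense. By Baire's theorem $\bigcap U_j$ is dense. (This is essentially the first step of the proof of [**3**, Theorem 3.9].) By 3.2 the set $\bigcap U_j$ lies in the closure of the unimodular tuples. Thus $\operatorname{RR}(A)<d$. $\square$

The same formula holds, of course, for any directed index set with a countable cofinal subset. For products no countability is needed, and the question in [**5**] has a positive answer.

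**3.4. Theorem.** *For every family of C\*-algebras, $\operatorname{RR}(\prod A_i)=\sup_i\operatorname{RR}(A_i)$.*

*Proof.* Each $A_i$ is a quotient of the product. Since $\prod A_i$ is an ideal in $\prod A_i^+$, it suffices to prove the other inequality for unital algebras.

Assume that $\operatorname{RR}(A_i)<d$ for all $i$. Let $x=(x^{(i)})$ be a $d$-tuple in the product, and let $r>0$. Choose unimodular tuples $z^{(i)}$ with $\|z^{(i)}-x^{(i)}\|<r$. Then $y=(S_r(z^{(i)}))$ satisfies $\|y-x\|\le4r$ and $m(y)\ge r$. $\square$

**3.5. Corollary.** (i) *Let $(J_j)$ be an increasing sequence of closed ideals with dense union in a C\*-algebra $A$. Assume that each $A/J_j^\perp$ is unital, where $J_j^\perp$ is the annihilator of $J_j$. Then $\operatorname{RR}(M(A))=\operatorname{RR}(A)$.*

(ii) *If $A$ is the surjective C\*-inverse limit of a sequence of $\sigma$-unital C\*-algebras $A_j$, then $\operatorname{RR}(M(A))=\sup_j\operatorname{RR}(M(A_j))$.*

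*Proof.* In case (i), $M(A)=\varprojlim A/J_j^\perp$ by [**3**, Corollary 3.8]. Hence 3.3 gives $\operatorname{RR}(M(A))\le\operatorname{RR}(A)$. The reverse inequality holds because $A$ is an ideal in $M(A)$.

In case (ii), $M(A)$ is the surjective C*-inverse limit of the algebras $M(A_j)$ by [**3**, Corollary 3.3], and 3.3 applies again. $\square$

Part (i) extends [**3**, Corollary 3.10(i)] from real rank zero to all ranks. Some hypothesis of this kind is necessary: Brown [**1**, 3.16] has found separable subhomogeneous algebras with $\operatorname{RR}(M(A))>\operatorname{RR}(A)$.

**3.6. Examples.** Theorem 3.3 fails for the index set $\omega_1$, even for commutative algebras. The underlying topological phenomenon is classical, and (i) is modelled on Dowker's example [**7**].

(i) *The terms can have real rank zero and the limit infinite real rank.*

Let $Y=[0,1]^{\mathbb N}$. Choose pairwise disjoint countable dense subsets $E_\beta$ of $]0,1[$ for $\beta<\omega_1$, and put $D_\gamma=\bigcup_{\beta\ge\gamma}E_\beta$. Let $B_\gamma$ be the unital C*-subalgebra of $\ell^\infty(Y)$ generated by the characteristic functions of the sets $\{y\mid y_j>t\}$, for $j\in\mathbb N$ and $t\in D_\gamma$.

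These algebras decrease, have real rank zero, and contain the coordinate functions, hence $C(Y)$. Given $y\in Y$, there is $\gamma$ such that no coordinate of $y$ lies in $D_\gamma$, and then every function in $B_\gamma$ is continuous at $y$. Thus $\bigcap B_\gamma=C(Y)$.

For $\beta<\omega_1$ let $A_\beta$ consist of the continuous functions $f$ from the ordinal interval $[0,\beta]$ to $B_0$ such that $f(\gamma)\in B_\gamma$ for all $\gamma$. The restriction maps are surjective, since functions can be extended by zero.

We show by induction that $\operatorname{RR}(A_\beta)=0$, the case $\beta=0$ being clear. Given a self-adjoint $f$, approximate $f(\beta)$ by an invertible self-adjoint $b$ in $B_\beta$. The constant $b$ approximates $f$ on some interval $]\beta',\beta]$ with $\beta'<\beta$, and it belongs to $B_\gamma$ for every $\gamma$ in that interval. On $[0,\beta']$ use the induction hypothesis.

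An element of $A=\varprojlim A_\beta$ is a bounded continuous function from $[0,\omega_1[$ to a metric space, and is therefore eventually constant. Its eventual value lies in $\bigcap B_\gamma$, and every element of this intersection occurs, as the value of a constant function. Hence $C(Y)$ is a quotient of $A$, and $\operatorname{RR}(A)=\infty$.

(ii) *It does not help to require continuity at limit ordinals.*

Let $K=\{0,1,\frac12,\frac13,\dots\}$. Put $A_0=\mathbb C$, let $A_{\beta+1}=C(K,A_\beta)$ map to $A_\beta$ by evaluation at $0$, and put $A_\lambda=\varprojlim_{\beta<\lambda}A_\beta$ for limit ordinals $\lambda\le\omega_1$. All connecting maps are surjective, since we can lift by constant functions at successor stages. By induction, using 3.3 at limit stages, $\operatorname{RR}(A_\beta)=0$ for $\beta<\omega_1$.

Define $f=(f_\beta)$ in $A_{\omega_1}$ by $f_0=0$, by $f_{\beta+1}(s)=\min(f_\beta+s,1)$, and by coherence at limit ordinals. Suppose that $\operatorname{RR}(A_{\omega_1})=0$. Approximate $\frac12-f$ within $\frac14$ by an invertible self-adjoint element. Its positive spectral projection $p=(p_\beta)$ satisfies $p_0=1$ and $\|pf\|\le\frac34$.

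The numbers $t_\beta=\|p_\beta f_\beta\|$ are non-decreasing in $\beta$. Distinct commuting projections are at distance one, so $p_{\beta+1}(s)=p_\beta\ne0$ for small $s>0$ in $K$. Hence $t_{\beta+1}\ge\min(t_\beta+s,1)>t_\beta$. This gives a strictly increasing $\omega_1$-sequence of real numbers, which is impossible.

## 4. A GAP THEOREM AND REDUCED PRODUCTS

Rørdam [**13**] showed that if the invertible elements of a unital C*-algebra are not dense, then some contraction is at distance one from them. Farah and Rørdam [**10**] extended this to higher stable ranks, and deduced their results on ultraproducts and perturbations from it. We follow their plan. However, their proof of the distance theorem uses the polar decomposition, so we need a different argument for that step.

**4.1. Theorem.** *If $A$ is unital and $\operatorname{RR}(A)\ge d\ge1$, there is $x$ in $A_{sa}^d$ with $\|x\|\le1$ and*
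$$\alpha(x)>\gamma_d:=\frac1{120\,d^{3/2}}.$$

*Proof.* Let $c=\sup\{\alpha(x)\mid x\in A_{sa}^d,\ \|x\|\le1\}$. By hypothesis $c>0$. Suppose that $c\le\gamma_d$, and put
$$\kappa=\frac1{40\sqrt d},\qquad\rho=6c\,\big(\kappa(\sqrt d+\kappa)\big)^{1/2}.$$
Since $\kappa(\sqrt d+\kappa)\le\frac{41}{1600}<\frac1{36}$, we have
$$\rho<c\quad\text{and}\quad3dc\le\kappa.\tag{4}$$
We shall show that $\alpha(x)\le\rho$ whenever $\|x\|\le1$, contradicting the definition of $c$.

Put $h=|x|$, so that $0\le h\le\sqrt d$, and let
$$b=(h+\kappa)^{1/2},\qquad g=hb^{-2}=1-\kappa b^{-2},\qquad x'=b^{-1}xb^{-1}.$$
Since $\pm x_k\le h\le b^2$, we have $\|x'\|\le1$, and hence $\alpha(x')\le c$. By 2.5(ii) there is a tuple $e$ with
$$\|e\|\le3c,\qquad m(x'+e)\ge c.$$
Put $f=beb$ and $z=x+f-gfg$. We have $f_k-gf_kg=f_k(1-g)+(1-g)f_kg$, and
$$\|f_k(1-g)\|=\kappa\|be_kb^{-1}\|\le3c\,\kappa^{1/2}(\sqrt d+\kappa)^{1/2}=\rho/2.$$
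Since $0\le g\le1$, it follows that $\|z-x\|\le\rho$.

It remains to show that $z$ is unimodular. If it is not, some state vanishes on $\sum z_k^2$. In the associated representation there is then a unit vector $\xi$ with $z_k\xi=0$ for all $k$. Consequently
$$\|h\xi\|=\|(x-z)\xi\|\le\sqrt d\,\rho.\tag{5}$$
The equation $z_k\xi=0$ says that $b(x'_k+e_k)b\xi=gbe_kbg\xi$. Multiplying by $b^{-1}$ and using $bg=b^{-1}h$, we find that
$$(x'_k+e_k)\,b\xi=g\,e_k\,b^{-1}h\xi\qquad(1\le k\le d).$$
The left sides form a column of norm at least $c\|b\xi\|\ge c\kappa^{1/2}$. By (5), the right sides form a column of norm at most $3c\sqrt d\cdot\kappa^{-1/2}\sqrt d\,\rho$. Hence $\kappa\le3d\rho$, contradicting (4). $\square$

For a proper filter $\mathcal F$ on the index set, the *reduced product* $\prod_{\mathcal F}A_i$ is the quotient of $\prod A_i$ by the ideal of families tending to zero along $\mathcal F$.

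**4.2. Theorem.** *For every family of C\*-algebras and every proper filter $\mathcal F$,*
$$\operatorname{RR}\Big(\prod\nolimits_{\mathcal F}A_i\Big)=\inf_{J\in\mathcal F}\ \sup_{i\in J}\operatorname{RR}(A_i).$$
*In particular, $\operatorname{RR}(\prod_{\mathcal U}A_i)=\lim_{\mathcal U}\operatorname{RR}(A_i)$ for an ultrafilter $\mathcal U$, and every ultrapower of $A$ has the same real rank as $A$.*

*Proof.* For each $J$ in $\mathcal F$ the reduced product is a quotient of $\prod_{i\in J}A_i$. Thus 3.4 shows that the left side is at most the right side.

Conversely, assume that the right side is at least $d$, where $d\ge1$. Then $J_0=\{i\mid\operatorname{RR}(A_i)\ge d\}$ meets every member of $\mathcal F$, so $J_0$ belongs to an ultrafilter $\mathcal U\supset\mathcal F$. Since $\prod_{\mathcal U}A_i$ is a quotient of $\prod_{\mathcal F}A_i$, it suffices to show that this ultraproduct has real rank at least $d$. As $(\prod_{\mathcal U}A_i)^+=\prod_{\mathcal U}A_i^+$, we may assume that the $A_i$ are unital.

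For $i\in J_0$ choose $x^{(i)}$ as in 4.1, and put $x^{(i)}=0$ otherwise. Let $x$ be the resulting tuple in the ultraproduct. Suppose that $y$ is unimodular and $\|y-x\|<\gamma_d$, and represent $y$ by a bounded family of tuples $y^{(i)}$. With $\eta=m(y)>0$ we have
$$\lim_{\mathcal U}\big\|(\eta-|y^{(i)}|)_+\big\|=0.$$
Hence, for all $i$ in some member of $\mathcal U$, the tuple $y^{(i)}$ is unimodular and $\|y^{(i)}-x^{(i)}\|<\gamma_d$. This is impossible for $i\in J_0$. Thus $\alpha(x)\ge\gamma_d>0$. $\square$

## 5. APPLICATIONS, REMARKS, AND QUESTIONS

**5.1. Corollary.** *For each finite $n$, the three classes of C\*-algebras defined by $\operatorname{RR}\le n$, $\operatorname{RR}\ge n$ and $\operatorname{RR}=n$ are axiomatizable in the logic of metric structures. Elementarily equivalent C\*-algebras have the same real rank.*

*Proof.* By [**9**, Theorem 2.4.1], a class is axiomatizable if it is closed under isomorphisms, ultraproducts and ultraroots. The last condition means that $A$ belongs to the class whenever an ultrapower of $A$ does. The first condition is obvious, and the other two follow from 4.2. $\square$

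The *Kadison–Kastler distance* between two C*-subalgebras of $B(H)$ is the Hausdorff distance between their unit balls. The next result answers the real rank part of [**6**, Question 7.3].

**5.2. Theorem.** *Let $n\ge0$, and let $A$ and $B$ be C\*-subalgebras of $B(H)$ at Kadison–Kastler distance less than $1/(400(n+1)^2)$. Then $\operatorname{RR}(A)\le n$ if and only if $\operatorname{RR}(B)\le n$. Consequently, $\operatorname{RR}(A)=n$ implies $\operatorname{RR}(B)=n$.*

*Proof.* Put $d=n+1$, $\theta=1/(200d^2)$ and $\sigma=d^{-3/2}$. Realize $A^+$ and $B^+$ on $H\oplus\mathbb C$ with the same unit. The non-scalar part of an element $a$ of either algebra has norm at most $2\|a\|$. Hence every self-adjoint $a$ in either algebra is within $\theta\|a\|$ of a self-adjoint element of the other.

Assume that $\operatorname{RR}(A)\le n$, and let $x$ be a $d$-tuple in $B^+$ with $\|x\|\le1$. Choose a tuple $x'$ in $A^+$ with $\|x'-x\|\le\theta$. By 2.6 there is a tuple $e'$ in $A^+$ with
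$$\|e'\|\le\sigma/150,\qquad m(x'+e')\ge\sigma/160.$$
Choose a tuple $e$ in $B^+$ with $\|e-e'\|\le\theta\sigma/150$. Then $\|e\|\le(1+\theta)\sigma/150<\gamma_d$. By (1), applied in $B(H\oplus\mathbb C)$,
$$m(x+e)\ge\frac\sigma{160}-\frac\sigma{200}\Big(1+\frac\sigma{150}\Big)>0.$$
Thus $\alpha(x)<\gamma_d$ for every such $x$, and 4.1 gives $\operatorname{RR}(B)\le n$.

The converse follows by symmetry. For the last assertion, apply the equivalence also with $n-1$ in place of $n$ when $n\ge1$. $\square$

Following [**5**], call a tuple $y$ *unessential* if for every rational $r>0$ there is a tuple $z$ with $\|z-y\|\le r$ and $m(z)\ge r$. A unital C*-algebra has *bounded rank* at most $n$ if its unessential $(n+1)$-tuples are dense.

**5.3. Corollary.** (i) *Bounded rank and real rank coincide for all unital C\*-algebras.*

(ii) *For each $n$ there is a separable unital C\*-algebra of real rank $n$ having every separable unital C\*-algebra of real rank at most $n$ as a quotient.*

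*Proof.* (i) Every unessential tuple is a limit of unimodular tuples. Conversely, every unimodular tuple is unessential by 2.5(i), since $r-m(y)<r$.

(ii) The main theorem of [**5**] provides a separable unital algebra of bounded rank at most $n$ having every other such algebra as a quotient. Now use (i). The rank is exactly $n$ because $C([0,1]^n)$ is one of the quotients. $\square$

The case $n=0$ of (ii) is due to Chigogidze [**4**].

**5.4. Remarks and Questions.** (i) Unlike the constant in 2.6, the constants in 4.1 and 5.2 are not claimed to be optimal. Can they be chosen independently of the rank? Our proof of 5.2 does not exclude that an algebra of infinite real rank is a Kadison–Kastler limit of algebras whose real ranks are finite and tend to infinity.

(ii) Brown and Pedersen also treat one class of non-surjective limits. If $A$ is $\sigma$-unital and is the closed union of an increasing sequence of ideals $I_j$, then $M(A)=\varprojlim M(I_j)$, and real rank zero passes to this limit [**3**, Theorem 3.13]. We have not been able to extend that result to higher ranks. By 3.2 it would suffice to show that, when $\operatorname{RR}(M(I_j))<d$ for all $j$, the $d$-tuples in $M(A)$ that are unimodular in every $M(I_j)$ are dense.

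## REFERENCES

[**1**] L. G. Brown, *On higher real and stable ranks for CCR C\*-algebras*, arXiv:0708.3072.

[**2**] L. G. Brown and G. K. Pedersen, *C\*-algebras of real rank zero*, J. Funct. Anal. **99** (1991), 131–149.

[**3**] L. G. Brown and G. K. Pedersen, *Limits and C\*-algebras of low rank or dimension*, J. Operator Theory **61** (2009), 381–417. Item numbers refer to arXiv:0708.2727.

[**4**] A. Chigogidze, *Universal C\*-algebra of real rank zero*, arXiv:math/9911216.

[**5**] A. Chigogidze and V. Valov, *Bounded rank of C\*-algebras*, arXiv:math/0109100.

[**6**] E. Christensen, A. M. Sinclair, R. R. Smith and S. A. White, *Perturbations of C\*-algebraic invariants*, Geom. Funct. Anal. **20** (2010), 368–397.

[**7**] C. H. Dowker, *Local dimension of normal spaces*, Quart. J. Math. Oxford (2) **6** (1955), 101–120.

[**8**] N. Elhage Hassan, *Rang réel de certaines extensions*, Proc. Amer. Math. Soc. **123** (1995), 3067–3073.

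[**9**] I. Farah, B. Hart, M. Lupini, L. Robert, A. Tikuisis, A. Vignati and W. Winter, *Model theory of C\*-algebras*, Mem. Amer. Math. Soc. **271** (2021); arXiv:1602.08072.

[**10**] I. Farah and M. Rørdam, *Axiomatizability of the stable rank of C\*-algebras*, Münster J. Math. **10** (2017), 269–275.

[**11**] M. G. Krein, *The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications I*, Mat. Sbornik **20** (1947), 431–495.

[**12**] M. A. Rieffel, *Dimension and stable rank in the K-theory of C\*-algebras*, Proc. London Math. Soc. **46** (1983), 301–333.

[**13**] M. Rørdam, *Advances in the theory of unitary rank and regular approximation*, Ann. of Math. **128** (1988), 153–172.
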